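\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Global Static Bifurcation\\[1ex]
Theorem for Nonlinear Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
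\vskip12pt

\noindent{\bf Abstract.} We give a short proof of the global static bifurcation theorem of Li and Wang for the equation $u_t+Au=f_\lam(u)$, where $A$ is sectorial with compact resolvent and the crossing number is allowed to be even. One Rouch\'e-type estimate along the center manifold computes the index of the trivial equilibrium at the critical parameter. A count of degrees over the two parameter half-lines then yields the global alternative. An example shows that the one-sided branches in the theorem have to be taken closed.

\section{Introduction}

In \cite{LW2} Li and Wang investigated the stationary solutions of the equation
\begin{equation}\label{eq}
u_t+Au=f_\lam(u)
\end{equation}
in a real Banach space $X$. The operator $A$ is sectorial and has compact resolvent, $f_\lam$ maps a fractional power space $X^\alpha$ into $X$, and $f_\lam(0)=0$ for every $\lam\in\R$. Suppose that $\m_2$ eigenvalues of the linearization at $0$ cross the imaginary axis at $\lam=\lam_0$, and let $\Gamma$ be the branch of nontrivial stationary solutions issuing from $M_0=(0,\lam_0)$.

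If $\m_2$ is odd, Rabinowitz's theorem \cite{Rab} says that $\Gamma$ is unbounded or contains a second trivial solution. If $\m_2$ is even, there may be no bifurcating equilibria at all, and the nonlinear terms matter. The local use of the index of the degenerate zero goes back to Krasnosel'skii \cite{Kras}, and Ma and Wang \cite{MW} obtained global results under nondegeneracy conditions on higher-order terms. Li and Wang, who had earlier treated the bifurcation of invariant sets \cite{LW1}, found a condition of a dynamical kind. Let $\{0\}$ be an isolated invariant set at $\lam_0$, and let $\chi_0$ be the Euler number of its Conley index on the center manifold. Their main theorem \cite[Theorem 7.5]{LW2} asserts that if
\begin{equation}\label{cond}
\chi_0\ne1\qquad\mbox{or}\qquad \chi_0\ne(-1)^{\m_2},
\end{equation}
then either one of Rabinowitz's alternatives holds, or the right-hand and left-hand branches $\Gamma^+$ and $\Gamma^-$ meet away from $M_0$ and both come back to $M_0$.

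The proof in \cite{LW2} is the only one we know. It constructs two families of invariant manifolds depending on $\lam$ and reduces the degree to the center manifold through a chain of homotopies of semiflows. It then applies a product formula for the Conley index, a continuation to Morse--Smale flows and a Morse decomposition, and ends with a delicate choice of neighborhoods of the branches. Our aim is to prove the theorem without any of these. We proceed as follows.

First, we write the stationary equation as $G_\lam(u)=0$, where $G_\lam$ is a compact field normalized so that the hyperbolic directions contribute no sign. The invariance of the center manifold shows that $G_{\lam_0}$ is a small relative perturbation of a triangular map. Hence the indices of $0$ before, at and after $\lam_0$ are
$$
(-1)^{\m_2},\qquad \chi_0,\qquad 1,
$$
and \eqref{cond} just says that these three numbers are not all equal. Only the center manifold at $\lam_0$, which already occurs in the statement, is used. Comparing the flow on a center manifold with the stationary equation is an old idea; see de Oliveira and Hale \cite{OH} and Chow and Hale \cite{CH}. The finite dimensional link between degree and Conley index is due to Srzednicki \cite{Srz} and McCord \cite{McC}, and we include its short proof. Infinite dimensional versions of that link exist (see \cite{Cw}), but we do not need them.

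Secondly, we observe that the index of the $\lam_0$-section of a compact isolated set of solutions can be computed from the right of $\lam_0$ and also from the left. If $\Gamma$ is compact and contains no other trivial solution, comparing the two results forces each of $\Gamma^\pm$ to return to $M_0$. The tools here are Rabinowitz's, namely separation of continua and homotopy invariance. The model for an alternative of this shape is Dancer's theorem \cite{Dan}, in which the branch is divided according to the sign of an eigenvector.

Finally, one point of the statement needs attention. In \cite{LW2} the branches $\Gamma^\pm$ are introduced as limits of increasing families of sets. The limits are written as unions, but the proof there treats them as closed sets. We define $\Gamma^\pm$ to be the closures of the unions, which changes nothing whenever the unions are closed. We also show by an example that the theorem is false for the bare unions.

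Section 2 contains the topological tools, and Section 3 the computation of the three indices. The theorem is stated and proved in Section 4. The example, which plays no part in the proof, is given in Section 5.

\section{Preliminaries}

We collect here three classical facts.

\subsection{Separation of components}

\begin{lemma}\label{sep}
Let $C$ be a compact component of a locally compact metric space $Z$, and let $T\subset Z$ be closed and disjoint from $C$. Then there is a compact set $K$, open in $Z$, with $C\subset K\subset Z\sm T$.
\end{lemma}

This is Whyburn's lemma (see \cite{Rab}): if no continuum of a compact metric space joins two given disjoint closed sets, then the space splits into two disjoint compact parts containing one of them each. Apply it to $C$ and $\partial N$ in a compact neighborhood $N\subset Z\sm T$ of $C$.

\subsection{Continuation of the degree}

Let $E$ be a real Banach space. For $K\subset E\times\R$ and $J\subset\R$ we write
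$$
K[\lam]=\{u:\,(u,\lam)\in K\},\qquad K|_J=K\cap(E\times J),
$$
and we put $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$. The open ball of radius $r$ about $0$ in $E$ is denoted by $\mB_r$.

Let $G_\lam(u)=u-F(u,\lam)$, where $F:E\times\R\to E$ is continuous and maps bounded sets to precompact sets. The zero set $\sS\subset E\times\R$ of $G$ is closed, and its closed bounded subsets are compact. If $S$ is compact and open in $\sS[\lam]$, then $\ind(G_\lam,S)$ denotes the Leray--Schauder degree of $G_\lam$ on a small neighborhood of $S$. We use the standard properties of the degree \cite{Dei}, in particular the following one.

\begin{lemma}\label{cont}
Let $J$ be a closed interval, and let $K$ be compact and open in $\sS|_J$. Then $\ind(G_\lam,K[\lam])$ is the same for all $\lam\in J$. It is zero if $J$ is unbounded.
\end{lemma}

The first assertion is homotopy invariance on a small neighborhood of $K$ in $E\times J$. The second holds because $K[\lam]$ is empty for large $|\lam|$.

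\subsection{Conley index and Brouwer degree}

For the Conley index $h$ of a flow in $\R^m$ we refer to \cite{Con}. Its Euler number $\chi(h)$ is the reduced Euler characteristic of the pointed space representing it.

\begin{lemma}[\cite{Srz,McC}]\label{PH}
Let $v$ be a $C^1$ vector field near $0\in\R^m$ with local flow $\varphi$. If $\{0\}$ is an isolated invariant set, then $\chi(h(\varphi,\{0\}))=\ind(-v,0)$.
\end{lemma}

\noindent{\bf Proof.} Fix a compact isolating neighborhood $N$. A small perturbation of $v$ changes neither the degree on $N$ nor the Conley index of the maximal invariant set $S$ in $N$. So we may assume that $v$ is smooth, $S$ being no longer necessarily a point. By \cite[Theorem 1.5]{CE}, $S$ has an isolating block $B\subset N$ which is a compact manifold and whose exit set $B^-$ is a compact submanifold of $\partial B$. Thus $Y=B/B^-$ is a compact ANR, and $\chi(h(\varphi,S))=\chi(Y)-1$.

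The flow induces a semiflow $\bar\varphi_t$ on $Y$, under which a point goes to the base point $*$ when it reaches $B^-$. For $t>0$ the map $\bar\varphi_t$ is constant near $*$, so $*$ has fixed point index $1$. Every other fixed point has a periodic or stationary orbit in $B$, and hence lies in $S$. Take an open set $U$ with $S\subset U$ and $\overline U\subset\operatorname{int}B$. For small $t$ we have $\bar\varphi_t=\varphi_t$ on $\overline U$, and $(x-\varphi_t(x))/t\to-v(x)\neq0$ uniformly on $\partial U$ as $t\to0$. So the fixed point index over $U$ is $\deg(-v,U,0)$ for small $t$. Since $\bar\varphi_t$ is homotopic to the identity, the Lefschetz--Hopf theorem (the indices add up to the Lefschetz number; see \cite{GD}) gives $\chi(Y)=1+\deg(-v,U,0)$. $\Box$

\section{Index of the Trivial Equilibrium}

\subsection{Assumptions and notations}

We work in the setting of \cite{LW1,LW2} and translate $\lam_0$ to $0$. Let $E=X^\alpha$, $0\le\alpha<1$. The map $f:E\times\R\to X$ is Lipschitz on bounded sets, $f_\lam(0)\equiv0$, and the derivative $f_\lam'(u)$ exists and is continuous in $(u,\lam)$. (The last condition is stated in \cite[Section 1]{LW1} and is used tacitly in \cite[Section 4]{LW2}.) Let $\Phi_\lam$ be the local semiflow of \eqref{eq} on $E$, and put $L_\lam=A-f_\lam'(0)$. We assume that there are $\nu,\de>0$ such that the following hold for $|\lam|\le\nu$.
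\begin{enumerate}
\item[(H1)] $\sigma(L_\lam)=\sigma^1_\lam\cup\sigma^2_\lam\cup\sigma^3_\lam$, where $\re\sigma^1_\lam\le-2\de$, $|\re\sigma^2_\lam|\le\de$ and $\re\sigma^3_\lam\ge2\de$.
\item[(H2)] In the associated splitting $X=X^1_\lam\oplus X^2_\lam\oplus X^3_\lam$, the first two summands have constant finite dimensions $\m_1$ and $\m_2$.
\item[(H3)] The spectral projections onto $X^1_\lam$ and $X^2_\lam$ depend continuously on $\lam$.
\item[(H4)] $\re\sigma^2_\lam$ has the sign of $\lam$ when $\lam\ne0$.
\end{enumerate}
Let $P_\lam$ be the projection onto $X^2_\lam$, and write $P=P_0$, $X^2=X^2_0$ and $g(u)=f_0(u)-f_0'(0)u$.

The local center manifold of $\Phi_0$ (see \cite[Chap.\,II]{Ryba}) is a locally invariant graph
$$
\cM^2=\{w(x):=x+\xi(x):\ x\in V\}.
$$
Here $V$ is a neighborhood of $0$ in $X^2$, and $\xi:V\to E\cap\ker P$ is a $C^1$ map with $\xi(0)=0$ and $\xi'(0)=0$. Any such graph will do. The restriction $\Phi^2_0$ of $\Phi_0$ to $\cM^2$ is conjugate, by $w$, to the local flow of
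\begin{equation}\label{red}
\dot x=v(x):=-L_0x+Pg(w(x)).
\end{equation}

We assume that $\{0\}$ is an isolated invariant set of $\Phi_0$. It is then isolated for $\Phi_0^2$ too, and we set
$$
\chi_0=\chi\big(h(\Phi^2_0,\{0\})\big).
$$
Fix $r\in(0,\nu)$ such that $0$ is the only equilibrium of $\Phi_0$ in $\overline\mB_r$.

By (H1) the operator
$$
\Lam_\lam=L_\lam+2\de P_\lam:\,D(A)\to X
$$
is invertible for $|\lam|\le\nu$, and its eigenvalues on $X^2_\lam$ have positive real parts. The inverse $\Lam_\lam^{-1}:X\to E$ is compact, and it is norm continuous in $\lam$ by (H3). With $\Lam=\Lam_0$, define for all $\lam\in\R$
\begin{equation}\label{G}
G_\lam(u)=u-\Lam^{-1}\big(f_\lam(u)-f_0'(0)u+2\de Pu\big),\qquad u\in E.
\end{equation}
This family is of the kind considered in Subsection 2.2, and
\begin{equation}\label{GA}
\Lam G_\lam(u)=Au-f_\lam(u),\qquad u\in D(A).
\end{equation}
Every zero of $G_\lam$ lies in $D(A)$. Hence $\sS$ is exactly the set of stationary solutions $(u,\lam)$ of \eqref{eq}.

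\subsection{An index formula}

\begin{theorem}\label{index}
For $0<|\lam|\le\nu$ the point $(0,\lam)$ is not a limit of nontrivial stationary solutions. Moreover,
$$
\ind(G_\lam,0)=\left\{\begin{array}{ll}
i_-:=(-1)^{\m_2},\quad&-\nu\le\lam<0;\\[.5ex]
\chi_0,&\lam=0;\\[.5ex]
i_+:=1,&0<\lam\le\nu.\end{array}\right.
$$
\end{theorem}

\noindent{\bf Proof.} (1) Let $0<|\lam|\le\nu$. For $\mu$ between $0$ and $\lam$ consider the linear compact field
$$
T_\mu=I-\Lam_\mu^{-1}\big(f_\lam'(0)-f_\mu'(0)+2\de P_\mu\big).
$$
If $T_\mu u=0$, then $u\in D(A)$ and $L_\lam u=\Lam_\mu T_\mu u=0$, so $u=0$ by (H1) and (H4). In particular $G_\lam'(0)=T_0$ is invertible, and the first assertion follows from the implicit function theorem. Further, $\ind(G_\lam,0)$ equals the degree of $T_\lam=I-2\de\Lam_\lam^{-1}P_\lam$. This operator differs from $I$ by a map into $X^2_\lam$, and on $X^2_\lam$ it equals $\Lam_\lam^{-1}L_\lam$. Its degree is therefore the sign of $\det(L_\lam|_{X^2_\lam})$, which is $i_\pm$ by (H4).

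\vskip4pt
(2) Let $\lam=0$. A solution on $\cM^2$ has the form $u(t)=w(x(t))$ with $\dot x=v(x)$, and for $t>0$ it satisfies $\Lam G_0(u)=-\dot u$ by \eqref{GA}. Letting $t\to0$ we get
\begin{equation}\label{inv}
G_0(w(x))=-\Lam^{-1}\big(v(x)+\xi'(x)v(x)\big),\qquad x\in V.
\end{equation}
In particular $w(x)$ is an equilibrium whenever $v(x)=0$. So $0$ is an isolated zero of $v$.

Write a small $u\in E$ as $u=w(x)+y$, where $x=Pu$ and $Py=0$. By \eqref{G} and \eqref{inv},
\begin{equation}\label{key}
G_0(u)=\big[\,y-\Lam^{-1}v(x)\,\big]-\Lam^{-1}\big[\,\xi'(x)v(x)+g(w(x)+y)-g(w(x))\,\big].
\end{equation}
Denote the first bracket by $H(u)$. Its two terms lie in the complementary subspaces $E\cap\ker P$ and $X^2$, so for some $c>0$
$$
\|H(u)\|_\alpha\ge c\,\big(\|y\|_\alpha+\|v(x)\|_\alpha\big).
$$
The right-hand side is positive for small $u\ne0$. On the other hand, since $\xi'(0)=0$ and $g'(0)=0$, the second bracket is $o(\|y\|_\alpha+\|v(x)\|_\alpha)$ as $u\to0$. Thus $\|G_0-H\|_\alpha<\|H\|_\alpha$ on a punctured neighborhood of $0$, and $\ind(G_0,0)=\ind(H,0)$.

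Now $H=H_1$ in the family of finite dimensional perturbations of the identity
$$
H_t(u)=\big(u-x-t\xi(x)\big)-\big(t\Lam^{-1}+(1-t)I\big)v(x),\qquad x=Pu,\quad 0\le t\le1.
$$
The operator $t\Lam^{-1}+(1-t)I$ is invertible on $X^2$, because its eigenvalues there have positive real parts. So a small zero of $H_t$ has $v(x)=0$ and $u=x+t\xi(x)$, that is, $u=0$. Finally, $H_0$ differs from $I$ by a map into $X^2$ and equals $-v$ on $X^2$. Hence $\ind(G_0,0)=\ind(-v,0)$, which is $\chi_0$ by Lemma \ref{PH}. $\Box$

\begin{remark}\rm
Under (H4) the value $(-1)^{\m_2}$ belongs to the left of $\lam_0$. In \cite[Theorem 6.1]{LW2} the two sides appear interchanged. This is immaterial below, as \eqref{cond} is symmetric in $i_-$ and $i_+$.
\end{remark}

\section{The Global Static Bifurcation Theorem}

The assumptions of Subsection 3.1 remain in force. Let $M_0=(0,0)$, and let $\sC$ be the closure of $\{M_0\}\cup\{(u,\lam)\in\sS:\,u\ne0\}$. The sets $\sC$ and $\sS$ coincide off the trivial line $\{0\}\times\R$. By Theorem \ref{index},
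$$
T=\{(0,\lam)\in\sC:\ \lam\ne0\}
$$
is closed and contains no point with $|\lam|\le\nu$.

\subsection{Degree over a half-line}

\begin{lemma}\label{half}
Fix a sign $\pm$. Let $K$ be compact, open in $\sC|_{\R^\pm}$, and disjoint from $T$. Then
$$
\ind(G_0,K[0])=\left\{\begin{array}{ll}i_\pm,\quad&\mbox{if }M_0\in K;\\[.5ex]0,&\mbox{if }M_0\notin K.\end{array}\right.
$$
\end{lemma}

\noindent{\bf Proof.} We treat the sign $+$; the other case is the same. If $M_0\notin K$, then $K$ misses the trivial line. So it is open in $\sS|_{\R^+}$, and Lemma \ref{cont} gives the value $0$.

Let $M_0\in K$. The same reasoning on $[\nu,\infty)$ shows that $\ind(G_\nu,K[\nu])=0$. The compact set $K|_{[0,\nu]}\cup(\{0\}\times[0,\nu])$ is open in $\sS|_{[0,\nu]}$, since its complement there is the closed set $\sC|_{[0,\nu]}\sm K$. By Lemma \ref{cont},
$$
\ind(G_0,K[0])=\ind(G_\nu,K[\nu])+\ind(G_\nu,0)=i_+.\qquad\Box
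$$

\subsection{The global alternative}

For $\ve>0$ put $Q^-_\ve=\mB_\ve\times(-\ve,0)$ and $Q^+_\ve=\mB_\ve\times(0,\ve)$.

\begin{definition}\label{br}
The global branch $\Gamma$ is the component of $M_0$ in $\sC$. Let $\Gamma^\pm_\ve$ be the component of $M_0$ in $\sC\sm Q^\mp_\ve$. These sets increase as $\ve$ decreases, and the one-sided branches are their limits
$$
\Gamma^\pm=\overline{\textstyle\bigcup_{\ve>0}\Gamma^\pm_\ve}\subset\Gamma.
$$
\end{definition}

In \cite{LW2} the box $Q_\ve^\mp$ is removed before the set of nontrivial solutions is closed up. For $\ve<\nu$ this gives the same set apart from $M_0$, by Theorem \ref{index}. Adjoining $M_0$ is harmless, since each conclusion below implies that $M_0$ is a bifurcation point.

We can now state the theorem of Li and Wang.

\begin{theorem}\label{main}
Let (H1)--(H4) hold, and let $\{0\}$ be an isolated invariant set of $\Phi_0$. If $\chi_0\ne1$ or $\chi_0\ne(-1)^{\m_2}$, then at least one of the following is true.
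\begin{enumerate}
\item[$(1)$] $\Gamma$ is unbounded.
\item[$(2)$] $\Gamma$ contains a point $(0,\lam_1)$ with $\lam_1\ne0$.
\item[$(3)$] $\Gamma^+\cap\Gamma^-\ne\{M_0\}$, and both branches return to $M_0$. More precisely, each of $\Gamma^+|_{\R^-}$ and $\Gamma^-|_{\R^+}$ contains a continuum through $M_0$ other than $\{M_0\}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} Suppose that (1) and (2) fail. Then $\Gamma$ is compact and disjoint from $T$.

\vskip4pt
{\em Step 1. $\chi_0$ differs from both $i_+$ and $i_-$.} By Lemma \ref{sep} there is a compact set $K\supset\Gamma$ which is open in $\sC$ and misses $T$. Applying Lemma \ref{half} to $K|_{\R^-}$ and to $K|_{\R^+}$ we get
\begin{equation}\label{both}
i_-=\ind(G_0,K[0])=i_+.
\end{equation}
The claim now follows from the hypothesis on $\chi_0$. In view of this symmetry it suffices to study the return of $\Gamma^+$.

\vskip4pt
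For $p=(u,\lam)$ write $|p|=\max\{\|u\|_\alpha,|\lam|\}$. For $0<\ve\le r$ let
$$
Z_\ve=\sC\sm Q^-_\ve,\qquad \Sigma_\ve=\{p\in\sC|_{\R^-}:\ |p|=\ve\}.
$$
Since $0$ is the only equilibrium of $\Phi_0$ in $\overline\mB_r$, we have
\begin{equation}\label{Z}
Z_\ve|_{\R^+}=\sC|_{\R^+},\qquad Z_\ve|_{\R^-}=\{M_0\}\cup\{p\in\sC|_{\R^-}:\ |p|\ge\ve\}.
\end{equation}

{\em Step 2. $\Gamma^+_\ve$ meets $\Sigma_\ve$ for every $\ve\in(0,r]$.} If not, Lemma \ref{sep} provides a compact set $K\supset\Gamma_\ve^+$ which is open in $Z_\ve$ and misses $T\cup\Sigma_\ve$. By \eqref{Z}, $K|_{\R^+}$ is open in $\sC|_{\R^+}$, and
$$
K':=K|_{\R^-}\sm\{M_0\}=\{p\in K|_{\R^-}:|p|\ge\ve\}=\{p\in K|_{\R^-}:|p|>\ve\}
$$
is compact and open in $\sC|_{\R^-}$. Using Lemma \ref{half} for $K|_{\R^+}$ and for $K'$, and Theorem \ref{index} at $\lam=0$, we obtain
$$
i_+=\ind(G_0,K[0])=\ind(G_0,0)+\ind(G_0,K'[0])=\chi_0.
$$
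This contradicts Step 1.

\vskip4pt
{\em Step 3. The component $C$ of $M_0$ in the compact set $W=\{p\in\Gamma^+|_{\R^-}:|p|\le r\}$ is not $\{M_0\}$.} Otherwise, by Lemma \ref{sep}, there is a compact set $K\ni M_0$ which is open in $W$ and misses $\Sigma_r$. Then $K\sm\{M_0\}$ lies in the open box $Q^-_r$, and so it is open in $\Gamma^+$. For $\ve\le r$ the set
$$
\Gamma^+_\ve\cap(K\sm\{M_0\})
$$
is thus open in $\Gamma^+_\ve$. It is also closed, by \eqref{Z}. As it omits $M_0$ and $\Gamma^+_\ve$ is connected, it is empty. But for small $\ve$ it contains the point of $\Gamma^+_\ve\cap\Sigma_\ve$ found in Step 2, because $K$ is a neighborhood of $M_0$ in $W$. This is a contradiction.

\vskip4pt
The continuum $C$ lies in $\sC|_{\R^-}$, so it misses every $Q^+_\ve$ and is contained in $\Gamma^-$. Hence $\{M_0\}\ne C\subset\Gamma^+\cap\Gamma^-$. Exchanging the two sides in Steps 2 and 3 gives the required continuum in $\Gamma^-|_{\R^+}$. Thus (3) holds. $\Box$

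\begin{remark}\rm
Step 1 alone gives the weaker form \cite[Theorem 7.8]{LW2}: if (1) and (2) fail, then $\Phi_\lam$ has at least two nontrivial equilibria for all small $\lam\ne0$. Indeed, choose $\eta\in(0,\nu]$ so that $G_\lam$ has no zero on $\partial\mB_r$ for $|\lam|\le\eta$, and let $0<|\lam|\le\eta$. Then $\deg(G_\lam,\mB_r,0)=\chi_0\ne\ind(G_\lam,0)$, so there is a nontrivial equilibrium in $\mB_r$. With $K$ as in \eqref{both}, Lemma \ref{cont} shows that $K[\lam]\sm\overline\mB_r$ has index $i_+-\chi_0\ne0$, so there is another one outside $\mB_r$.
\end{remark}

\section{An Example}

We end with a planar system which shows that alternative (3) cannot be dropped, and that the closure in Definition \ref{br} cannot be dropped either.

Let $X=\C$, regarded as a real plane, let $A=0$, and consider
\begin{equation}\label{ex}
\dot z=z\,\big(x-\lam-i\phi(z)\big),\qquad z=x+iy.
\end{equation}
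Here $\phi$ is a real $C^1$ function such that
\begin{equation}\label{phi}
\phi(0)=0,\qquad y\,\phi(iy)>0\ \mbox{ for small }y\ne0.
\end{equation}
Since $L_\lam=\lam I$, (H1)--(H4) hold with $\m_1=0$ and $\m_2=2$. At $\lam=0$ we have
$$
\frac{d}{dt}|z|^2=2x|z|^2,\qquad \dot x=x^2+y\phi(z).
$$
By \eqref{phi}, every small disc about $0$ is an isolating block whose exit set is the half circle $x\ge0$. Hence $\{0\}$ is an isolated invariant set and $\chi_0=0$, so Theorem \ref{main} applies. Moreover,
$$
\sC=\{(z,\re z):\ \phi(z)=0\}.
$$
Thus (1) and (2) fail whenever $\phi^{-1}(0)$ is bounded. For instance, if $\phi(z)=y-|z|^2$, then $\Gamma$ is an ellipse through $M_0$, and only (3) occurs.

We now choose $\phi$ with a bounded zero set in such a way that
\begin{equation}\label{bare}
\Big(\bigcup_{\ve>0}\Gamma^+_\ve\Big)\cap\Big(\bigcup_{\ve>0}\Gamma^-_\ve\Big)=\{M_0\}.
\end{equation}
The folding used below is the familiar construction of an indecomposable continuum. Such continua were realized as sets of bifurcating solutions, for another purpose, by Toland \cite{Tol}.

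We use the inverted coordinate $s+i\tau=z/|z|^2$, and begin with the strip $D_0=\{1\le\tau\le2\}$. Given $D_{n-1}$, draw in its interior a simple polygonal line, horizontal outside a bounded set, which comes from $s=-\infty$, reaches $s>n$, turns back to $s<-n$, and then goes to $s=+\infty$. Let $D_n\subset D_{n-1}$ be a thin closed polygonal strip around this line. Two cross-cuts $a_n\subset\{s>n\}$ and $b_n\subset\{s<-n\}$, one at each turn, divide $D_n$ into consecutive closed pieces with
$$
D_n^1\cap D_n^2=a_n,\qquad D_n^2\cap D_n^3=b_n,\qquad D^1_n\cap D^3_n=\emptyset.
$$
The coordinate $s$ is bounded above on $D_n^1\cup D_n^2$ and bounded below on $D_n^2\cup D_n^3$.

Each $D_n$ separates $\{\tau>2\}$ from $\{\tau<1\}$. So does $\bigcap_nD_n$, because a path missing the intersection misses some $D_n$. Let $D$ be the compact set in the $z$-plane consisting of $0$ and the points of $\bigcap_nD_n$. Then the segment $\{iy:0<y<1/2\}$ and the ray $\{iy:y<0\}$ lie in different components of $\C\sm D$. Take a smooth nonnegative function with zero set $D$, and reverse its sign on the component containing the ray. The resulting function $\phi$ is $C^1$, since the gradient vanishes on $D$. It satisfies \eqref{phi}, and $\sC$ can be identified with $D$.

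Fix $\ve>0$ and $n>1/\ve$. Points of $\sC$ with $s<-1/\ve$ belong to $Q^-_\ve$, so $\Gamma^+_\ve$ contains none of them and in particular misses $b_n$. The part of $\Gamma^+_\ve\sm\{M_0\}$ in $D^1_n\cup D^2_n$ is bounded in the $(s,\tau)$-plane, so it stays away from $z=0$. It is therefore open and closed in the connected set $\Gamma^+_\ve$, and hence empty. Thus $\Gamma^+_\ve\sm\{M_0\}\subset D^3_n$. In the same way $\Gamma^-_\ve\sm\{M_0\}\subset D^1_n$. So $\Gamma^+_\ve\cap\Gamma^-_\ve=\{M_0\}$ for every $\ve$, and \eqref{bare} follows by monotonicity.

For this system all three alternatives would fail if $\Gamma^\pm$ were taken to be the bare unions.

\begin{thebibliography}{99}

\bibitem{CH} S.-N. Chow and J.K. Hale, {\em Methods of Bifurcation Theory}, Springer, New York, 1982.

\bibitem{Con} C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., Providence, 1978.

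\bibitem{CE} C. Conley and R. Easton, Isolated invariant sets and isolating blocks, {\em Trans. Amer. Math. Soc.} 158 (1971), 35--61.

\bibitem{Cw} A. \'Cwiszewski, Periodic and stationary solutions of nonlinear evolution equations -- translation along trajectories method, arXiv:1309.6295.

\bibitem{Dan} E.N. Dancer, On the structure of solutions of non-linear eigenvalue problems, {\em Indiana Univ. Math. J.} 23 (1974), 1069--1076.

\bibitem{Dei} K. Deimling, {\em Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{GD} A. Granas and J. Dugundji, {\em Fixed Point Theory}, Springer, New York, 2003.

\bibitem{Kras} M.A. Krasnosel'skii, {\em Topological Methods in the Theory of Nonlinear Integral Equations}, Pergamon Press, Oxford, 1964.

\bibitem{LW1} D. Li and Z.-Q. Wang, Local and global dynamic bifurcations of nonlinear evolution equations, {\em Indiana Univ. Math. J.} 67 (2018), 583--621; arXiv:1612.08128.

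\bibitem{LW2} D. Li and Z.-Q. Wang, Equilibrium index of invariant sets and global static bifurcation for nonlinear evolution equations, arXiv:1901.06463.

\bibitem{MW} T. Ma and S. Wang, Bifurcation of nonlinear equations: I. Steady state bifurcation, {\em Methods Appl. Anal.} 11 (2004), 155--178.

\bibitem{McC} C.K. McCord, On the Hopf index and the Conley index, {\em Trans. Amer. Math. Soc.} 313 (1989), 853--860.

\bibitem{OH} J.C.F. de Oliveira and J.K. Hale, Dynamic behavior from bifurcation equations, {\em T\^ohoku Math. J.} 32 (1980), 577--592.

\bibitem{Rab} P.H. Rabinowitz, Some global results for nonlinear eigenvalue problems, {\em J. Funct. Anal.} 7 (1971), 487--513.

\bibitem{Ryba} K.P. Rybakowski, {\em The Homotopy Index and Partial Differential Equations}, Springer, Berlin, 1987.

\bibitem{Srz} R. Srzednicki, On rest points of dynamical systems, {\em Fund. Math.} 126 (1985), 69--81.

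\bibitem{Tol} J.F. Toland, Path-connectedness in global bifurcation theory, arXiv:2104.04012.

\end{thebibliography}

\end{document}
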